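# Pinching $\mathbb{CP}^1$-structures along multiloops, and two conjectures of Baba

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baba described the paths of $\mathbb{CP}^1$-structures that have convergent holonomy and are pinched along one loop. We extend his dichotomy to arbitrary multiloops, where a pinched loop can have loxodromic or elliptic limit holonomy. We disprove both conjectures of his paper. For the conjecture on differentiable paths we find the exact regularity threshold, $C^{2,1}$, when the limit holonomy is irreducible on the complementary subsurfaces. Our examples also supply a case missing from his description of developing maps.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$. Let $C_t$, $0\le t<1$, be a path of marked $\mathbb{CP}^1$-structures on $S$ that leaves every compact set, while its holonomy converges in the character variety. Kapovich asked for the asymptotic behaviour of such paths ([K, Problem 1], [GKM, Problem 12.5.1]).

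Write $C_t=(X_t,q_t)$, where $X_t$ is the Riemann surface and $q_t$ is the Schwarzian derivative relative to the Fuchsian structure. Lift the holonomy continuously to $\mathrm{SL}_2\mathbb C$. Its character $\eta_t$ then converges to a character $\eta$. If $\eta$ is irreducible, a local holomorphic section of the character map gives representations $\rho_t\to\rho$, as regular in $t$ as $\eta_t$. "Parabolic" always excludes $\pm I$.

We say $X_t$ is *pinched along a multiloop* $M$ if the hyperbolic lengths $\ell_m$ of the loops $m\in M$ tend to $0$, while the length of every other essential loop in $S\setminus M$ stays between positive constants. The components of $S\setminus M$ are the *pieces*.

### Previous results

To my knowledge the best results are those of Baba [B]. (The papers [D] and [CT] treat a different regime: divergent holonomy on a fixed Riemann surface.) We letter the statements in Baba's introduction in order.

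- **One loop (Theorems A–C).** The limit trace of the loop is $\pm2$. Either $(X_t,q_t)$ converges and the limit has at most simple poles, or all subsequential limits have residue in $\sqrt2\pi(\mathbb Z\setminus0)$. The limit holonomy of the loop is asserted to be parabolic in the first case and trivial in the second.
- **Multiloops (Theorems A and D, and §7).** Subsequential limits exist and have at most double poles. The structures converge on a piece whose boundary loops have nontrivial limit holonomy. The largest injectivity radius of the flat metric $|q_t|$ is bounded. The possible residues and limit holonomies are not determined.
- **Conjecture E.** The injectivity radius bound holds without the pinching hypothesis.
- **Conjecture F.** If one loop is pinched and the holonomy path has a one-sided derivative at its endpoint, then the loop becomes parabolic.

### New results

Let $s_m=-2\pi^2/\ell_m+i\vartheta_m+O(1)$ be the neck parameter defined in §2, where $\vartheta_m\in\mathbb R$ is the twist angle.

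**Theorem 1.** *Suppose $X_t$ is pinched along a multiloop $M$. For each $m\in M$ there is $\theta_m\in\mathbb C/\pm1$ such that every subsequential limit of $q_t$ has residue $\oint\sqrt q=\sqrt2\pi\theta_m$ at the node $m$, and $\eta(m)^2=4\cos^2\pi\theta_m$. Exactly one of the following holds.*

*(i) All $\theta_m$ vanish. Then $\eta$ is irreducible on every piece, every $\rho(m)$ is parabolic, and $(X_t,q_t)$ converges to a limit with at most simple poles. Moreover there are integers $k_m\ge1$ with*
$$s_m^2\,(\eta_t(m)^2-4)\to16\pi^4k_m^2 .$$

*(ii) Some $\theta_m$ is a nonzero integer, or $\eta$ is reducible on some piece $F$ and, for suitable signs,*
$$\sum_{m\subset\partial F}\pm\theta_m\ \in\ |\chi(F)|+2\mathbb Z_{\ge0}.\tag{1}$$

*Furthermore, if $\eta$ is irreducible on every piece and no $\rho(m)$ is $\pm I$, then every $\rho(m)$ is parabolic, and $X_t$, $q_t$ and the developing maps converge on every piece.*

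The sum in (1) is over boundary components. For one loop, (1) forces $\theta_m\in\mathbb Z\setminus0$, so Theorem 1 contains Baba's Theorem A.

**Theorem 2.** *Suppose $X_t$ is pinched along a multiloop and $\eta$ is irreducible on every piece. If $t\mapsto\eta_t(\gamma)$ is of class $C^{2,1}$ on $[0,1]$ for every $\gamma\in\pi_1S$, then case (i) holds.*

This regularity is optimal.

**Theorem 3.** *Let $g\ge3$ and $0<\alpha<1$. There are paths pinched along one nonseparating loop $m$ such that $\eta$ is irreducible on $S\setminus m$, $\rho_t$ is $C^{2,\alpha}$ on $[0,1]$, some $\eta_t(\gamma)^2$ has nonzero derivative at $t=1$, and $\theta_m=2$. One can arrange either (a) $\rho(m)=\pm I$, or (b) $\rho(m)$ is parabolic.*

Part (a) disproves Conjecture F. Part (b) contradicts the assertion in [B, Theorem C(i) and §10] that parabolic limit holonomy forces horodisk cusps and simple poles. The argument there claims that the twist would otherwise converge, whereas in our example it diverges. The statement of Theorem A is unaffected. No proof below relies on a result of [B].

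Neither hypothesis in the last sentence of Theorem 1 can be dropped. In particular, the trace $\pm2$ theorem already fails for two loops.

**Theorem 4.** *(a) For $g\ge3$, every loxodromic conjugacy class occurs as $\rho(m_1)$ for a path pinched along two loops $m,m_1$, with $\eta$ irreducible on the unique piece.*

*(b) For $g=2$, there is a path pinched along three loops, each of whose holonomies converges to an elliptic element of order $3$.*

**Theorem 5.** *For $g\ge3$, Conjecture E is false: there is a divergent path with convergent holonomy along which the largest injectivity radius of $|q_t|$ is unbounded.*

We do not treat pleated surfaces, and we leave open whether irreducibility is needed in Theorem 2.

Besides classical facts, we use four results.

- [M] A nonzero quadratic differential of finite area on a surface of finite type has cylinders of closed geodesics in a dense set of directions.
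- [PR, Theorem 1] A continuous square root of a complex $C^{1,1}$ function on a compact interval is absolutely continuous.
- [G] The map $(a_i,b_i)\mapsto\prod[a_i,b_i]$ is a submersion at every irreducible tuple in $\mathrm{PSL}_2\mathbb C$.
- [CDF, Theorem 1.1 and Appendix] The branched projective structures with a given Fuchsian holonomy and total branching order $2$ form a connected complex manifold. Those with two distinct branch points form the complement of a proper analytic subset.

## 2. Limits on the pieces

In §§2–4, $X_t$ is pinched along $M$ and $t$ is close to $1$.

**Coordinates on a piece.** Let $\tilde F\subset\tilde S$ be a lift of a piece $F$. Identify $\tilde X_t$ with the upper half-plane $\mathbb H$ by sending three chosen fixed points of nonperipheral elements of $\pi_1F$ to $0,1,\infty$. Normalize other lifts of $F$ by deck transformations. The Fuchsian representations $j_t$ of $\pi_1F$ stay in a compact set, and each limit uniformizes $F$ as a surface with cusps.

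Regard $q_t$ and the developing map $f_t$ as functions on $\mathbb H$. *Convergence on $F$* means convergence of $j_t$ and locally uniform convergence of these functions. Let $\|q_t\|$ be the maximum of $|q_t|$ over a fixed large compact disc in $\mathbb H$ and over all pieces.

**Coordinates on a neck.** Fix a lift of $m\in M$, lying between $\tilde F$ and $\tilde F'$, and a large constant $c$. Identify $\tilde X_t$ with the strip $c-2\pi^2/\ell_m<\operatorname{Re}\zeta<c$ so that $m$ acts by $\zeta\mapsto\zeta+2\pi i$, $\tilde F$ lies on the right, and the base point $i\in\mathbb H$ of $\tilde F$ has real $\zeta$. Let $\vartheta_m$ be the value of $\operatorname{Im}\zeta$ at the base point of $\tilde F'$. Put
$$s=s_m=2c-2\pi^2/\ell_m+i\vartheta_m,\qquad x=e^\zeta,\qquad y=e^{s-\zeta}.$$
Then $s$ is continuous in $t$ and $xy=e^s\to0$. When the Fuchsian representations converge, $x$ and $y$ converge to coordinates at the two cusps.

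We have $f_t=u_1/u_2$, where $u_1,u_2$ are solutions of Wronskian one of $u''=Qu$, and $q_t=(-2Q+O(\ell_m^2))\,d\zeta^2$. The function $Q$ is $2\pi i$-periodic. Cauchy's estimates on $|x|=e^{c-1}$ and $|y|=e^{c-1}$ give
$$Q=Q_0+\sum_{k\ge1}(Q_kx^k+Q_{-k}y^k),\qquad |Q_{\pm k}|\le C(1+\|q_t\|)e^{-k(c-1)}\quad(k\geq0),\tag{2}$$
with $C$ independent of $c$ and $t$. Together with equivariance, this shows that $q_t/(1+\|q_t\|)$ is a normal family on every piece.

The next statement is due to Baba. Our proof combines his continuity argument with Dumas's use of closed flat geodesics [D].

**Proposition 6.** *$\|q_t\|$ is bounded.*

*Proof.* Consider first a sequence of equations $u''=Qu$ on a fixed cylinder $\{|\operatorname{Re}\zeta|<r\}/2\pi i\mathbb Z$, with $Q=\Lambda(1+o(1))$ uniformly for nonzero constants $\Lambda$. Put $L=\oint\sqrt Q\,d\zeta\sim2\pi i\sqrt\Lambda$. The trace of the monodromy is
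$$2\cosh L+o(e^{|\operatorname{Re}L|}).\tag{3}$$
Indeed, $a_\pm=Q^{1/4}u\pm Q^{-1/4}u'$ satisfy $da_\pm=\pm a_\pm\sqrt Q\,d\zeta+\frac14a_\mp\,d\log Q$. The coordinate $(2\pi i/L)\int\sqrt Q\,d\zeta$ converges to $\zeta$. Along its imaginary axis the first terms have constant coefficients, and $\oint|d\log Q|\to0$. Variation of constants gives (3).

Next we claim that $\max_m|Q_0|\asymp\|q_t\|$ whenever $\|q_t\|$ is large. Otherwise, along a sequence with $\|q_t\|\to\infty$, the differentials $q_t/\|q_t\|$ converge on some piece to $\phi\ne0$ with at most simple poles. By [M], $\phi$ has a flat cylinder with $\operatorname{Re}\oint\sqrt{-\phi}\neq0$. A smaller cylinder embeds conformally in $X_t$, in a fixed homotopy class, by maps converging to the inclusion. By (3) the trace of its core diverges, a contradiction.

For large $\|q_t\|$, consider the loops whose $|Q_0|$ is at least half the maximum. For these, (2) gives $Q=Q_0(1+o(1))$ on $|\operatorname{Re}(\zeta-s/2)|<1$. Let $l(t)$ be the largest of their periods $|L|$. It is continuous where $\|q_t\|$ is large, since loops near the threshold do not realize the maximum. Also $l(t)\asymp\|q_t\|^{1/2}$.

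By (3), as $\|q_t\|\to\infty$ the distance from $l(t)$ to
$$\{|L|:\ 4\cosh^2L=\eta(m)^2\text{ for some }m\in M\}$$
tends to $0$. This set has boundedly many points in each unit interval. If $\|q_t\|$ were unbounded, $l(t)$ would sweep out unit intervals while $\|q_t\|$ is arbitrarily large, which is impossible. ∎

By (2), every subsequential limit has a regular singular point at each cusp, with exponents $\pm\theta/2$, where $\theta^2=4\lim Q_0$. There
$$q=\left(-\tfrac12\theta^2+O(x)\right)dx^2/x^2,\qquad 4\cos^2\pi\theta=\eta(m)^2.$$
The bounded continuous function $4Q_0(t)$ thus accumulates only on a discrete set. Hence it converges, to a number $\theta_m^2$. This proves the first assertion of Theorem 1.

By Frobenius theory, near such a cusp the developing map is a Möbius transformation of
$$\xi^\theta\ \ (\theta\notin\mathbb Z),\qquad\log\xi\ \ (\theta=0),\qquad\xi^{-n}+a\log\xi\ \ (\theta=n\ge1)\tag{4}$$
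for a holomorphic coordinate $\xi$. The peripheral holonomy is trivial only in the last case, with $a=0$. For integral $\theta$, the radial limit of the developing map at a lift of the cusp is its *cusp value*.

**Lemma 7.** *If a projective structure on a punctured surface $F$ has regular singularities and reducible holonomy, then its exponent differences satisfy (1).*

*Proof.* Put a fixed point of the holonomy at $\infty$. Then $df$ is multiplied by constants under continuation, has no zeros, and has double poles at the poles of $f$. At a cusp, $df=\pm d\zeta/u_2^2$ and $u_2$ is an eigenvector of the monodromy. So $df$ is $x^{\pm\theta-1}dx$ times a holomorphic unit.

Let $h$ be the genus, $k$ the number of poles of $f$ on $F$, and $\omega\ne0$ a meromorphic $1$-form. The residue theorem for $d\log(df/\omega)$ gives $\sum(\pm\theta-1)-2k=2h-2$. ∎

The next lemma is a form of the local injectivity of the holonomy map; compare [L] and [B, §5].

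**Lemma 8.** *Let $\Omega$ be a set of limit structures $(j,f)$ on $F$ with the same holonomy representation. Suppose that at a chosen lift of each cusp with trivial holonomy only finitely many cusp values occur. Then $\Omega$ is discrete.*

*Proof.* Let $(j_k,f_k)\to(j,f)$ in $\Omega$, and pass to a subsequence on which those cusp values are constant.

At each cusp, one Möbius transformation, independent of $k$, puts $f_k$ in the form
$$x^\theta h_k(x),\qquad \log x+h_k(x),\qquad\text{or}\qquad x^{-n}h_k(x)+a\log x .$$
It can be chosen from the peripheral holonomy and the cusp value alone, after fixing the order of the fixed points along a subsequence. The constant $a$ is also determined by the holonomy. The holomorphic factors in the Frobenius solutions converge on a circle, hence inside it. So $h_k$ converges near $0$, and the coordinates $\xi_k$ in (4) converge to a coordinate $\xi$ for $f$.

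The branch of $f^{-1}\circ f_k$ near the identity descends to a conformal embedding of a large compact core of $\mathbb H/j_k$ in $\mathbb H/j$. Near the boundary of the core it equals $\xi^{-1}\circ\xi_k$, so it extends over the cusps. We obtain an isomorphism of marked surfaces. By our normalization, $j_k=j$ and the isomorphism lifts to the identity. Thus $f_k=f$ for large $k$. ∎

**Lemma 9.** *If $\eta$ is irreducible on $F$, the $\rho_t$-equivariant developing maps are precompact on $F$, with locally injective limits.*

*Proof.* Choose $g_t\in\mathrm{SL}_2\mathbb C$ so that $g_t^{-1}f_t$ has a fixed $2$-jet at $i$. By Proposition 6 these maps are precompact with locally injective limits, and $g_t^{-1}\rho_tg_t$ is bounded on each element of $\pi_1F$. If $g_t$ were unbounded, a limit of $g_t/\|g_t\|$ would have rank one. Its image would be a $\rho(\pi_1F)$-invariant line. ∎

## 3. The neck, and the proof of Theorem 1

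We need a two-sided version of the classical normal form at a regular singular point. Fix $m$ and write $\theta=\theta_m$. Call $m$ *resonant* if $\pm\theta=n$ is a positive integer. In that case put
$$J=\operatorname{diag}(-n/2,n/2),\qquad\sigma=e^{ns/2}.$$
Otherwise put $J=0$.

**Proposition 10.** *Suppose $\eta$ is irreducible on the pieces adjacent to $m$. There are bounded continuous paths $K,K'\in\mathrm{SL}_2\mathbb C$ and $N\in\mathfrak{sl}_2\mathbb C$ with*
$$\rho_t(m)=\pm Ke^{2\pi iN}K^{-1},\qquad K'=Ke^{sN}e^{sJ},\tag{5}$$
*and with the following properties.*

1. *If $m$ is not resonant, $N\to\begin{pmatrix}0&\theta^2/4\\1&0\end{pmatrix}$. If $m$ is resonant, $\det N\to0$.*
2. *Along any sequence $t\to1$ for which $(j_t,f_t)$ converges on both pieces, $K$ and $K'$ converge up to sign. In the resonant case the two cusp values are $\lim K(\infty)$ and $\lim K'(0)$.*

*Proof.* Let $W$ be the matrix with rows $(u_i,u_i')$. Then $W'=W\begin{pmatrix}0&Q\\1&0\end{pmatrix}$. Write this coefficient matrix as $A_0+E$, where $A_0$ is its value for $Q=\theta^2/4$. In the resonant case, multiply $W$ on the right by a constant matrix so that $A_0=J$. Now $f_t=W(w_0)$ for a constant $w_0\in\mathbb{CP}^1$. This point is not an eigenline of $A_0$, so $w_0\ne0,\infty$ in the resonant case.

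Work in the Banach algebra of matrix power series in independent variables $x,y$ with absolutely summable coefficients. By (2), $E$ is as small as we like if $c$ is large and $t$ is close to $1$. Also $E(0,0)\to0$.

Put $\partial=x\partial_x-y\partial_y$ and $\mathcal L=\partial+\operatorname{ad}A_0$. Let $\Pi$ be the coordinate projection onto the series in $xy$ in the nonresonant case, and onto $\ker\mathcal L$ in the resonant case. On the coefficient of $x^iy^j$, $\mathcal L$ acts as $i-j+\operatorname{ad}A_0$, with eigenvalues $i-j$ and $i-j\pm\theta$. Hence $\mathcal L$ has a bounded inverse on $\ker\Pi$. By the contraction principle,
$$V=E+hE-Bh,\qquad B=\Pi V,\qquad h=\mathcal L^{-1}(1-\Pi)V$$
has a unique small solution, continuous in $E$. Taking constant terms gives $V(0,0)=O(\|E(0,0)\|)\to0$.

The matrix $H=I+h$ satisfies
$$\partial H=H(A_0+E)-(A_0+B)H.$$
Thus $\partial\log\det H=-\operatorname{tr}B$. The right side is a series in $xy$ and the left side has no such terms, so both vanish. Dividing $H$ by a scalar series in $xy$, we may assume $\det H=1$.

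On the neck $xy=e^s$ we have $\partial=d/d\zeta$, and $Z=WH^{-1}$ satisfies $Z'=Z(A_0+B)$. In the nonresonant case $N=A_0+B$ is independent of $\zeta$ and tends to $A_0$. In the resonant case
$$B=\begin{pmatrix}\epsilon&ax^n\\by^n&-\epsilon\end{pmatrix},\qquad\text{and we put}\quad N=\begin{pmatrix}\epsilon&a\\b\sigma^2&-\epsilon\end{pmatrix}.$$
Here $\epsilon,a,b$ depend only on $t$, $\epsilon\to0$, and $a,b$ are bounded. In both cases $Z=Ke^{\zeta N}e^{\zeta J}$ with $K=Z(0)$. Put $K'=Z(s)$. This gives (5) and property 1.

The points $\zeta=0$ and $\zeta=s$ stay in compact subsets of the two copies of $\mathbb H$, so $K,K'$ are bounded by Lemma 9. If both sides converge, then $E$ converges in norm by (2), and so $H$, $\pm K$ and $\pm K'$ converge.

In the resonant case the two limiting developing maps are
$$K\begin{pmatrix}1&a\log x\\0&1\end{pmatrix}x^JH(x,0)(w_0),\qquad K'\begin{pmatrix}1&0\\-b\log y&1\end{pmatrix}y^{-J}H(0,y)(w_0),$$
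with $H(0,0)=I$. Their cusp values are $K(\infty)$ and $K'(0)$. ∎

Write $\pm\delta$ for the eigenvalues of $N$, and put
$$z=s\delta,\qquad U=\frac{\sinh z}{\delta},\qquad\text{so that}\quad e^{sN}=(\cosh z)I+UN.\tag{6}$$
Here $U=s$ if $\delta=0$.

**Proof of Theorem 1.** We begin with the last assertion. On each piece, the accumulation set of the precompact path $(j_t,f_t)$ is connected. It is discrete by Lemma 8, so the path converges. Hence $K$ and $K'$ converge for every $m$.

Suppose $\theta_m\notin\mathbb Z$. Choose $\delta$ continuously, with $\delta\to\theta_m/2\ne0$. The eigenvalue $e^{s\delta}$ of $K^{-1}K'=e^{sN}$ converges in $\mathbb C^*$, so its continuous logarithm $s\delta$ converges. Then $s$ converges, contradicting $\operatorname{Re}s\to-\infty$. Thus $\theta_m\in\mathbb Z$ and $\rho(m)$ is parabolic.

If $\eta$ is reducible on $F$, then any limit structure on $F$ has reducible holonomy, and Lemma 7 gives (1). So if (ii) fails, $\eta$ is irreducible on every piece and no loop is resonant. By (4), no $\rho(m)$ is $\pm I$. The last assertion now applies, and gives convergence and $\theta_m\in\mathbb Z$. Hence all $\theta_m$ vanish. Conversely, (ii) is impossible when all $\theta_m$ vanish.

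Finally, in case (i), $N$ tends to a nonzero nilpotent matrix and $e^{sN}$ is bounded. So $U$ is bounded and $\sinh z=\delta U\to0$. By continuity $z^2\to-\pi^2k^2$ for an integer $k\ge0$. If $k=0$, then $U\sim s$ is unbounded. So $k\geq 1$, and
$$s^2(\eta_t(m)^2-4)=-4s^2\sin^22\pi\delta\to16\pi^4k^2.\qquad∎$$

## 4. Proof of Theorem 2

By Theorem 1 it suffices to exclude resonant loops. Suppose there are some.

For a resonant loop put $\mathcal N=KNK^{-1}$. The matrix $2\pi i\mathcal N$ is the principal logarithm of $\pm\rho_t(m)$. So $\mathcal N$ and $\Delta=\delta^2=-\det\mathcal N$ are $C^{2,1}$ up to $t=1$. Choose $\delta$ continuously. It tends to $0$ and is absolutely continuous by [PR].

By (5), $\sigma e^{s\mathcal N}=K'\operatorname{diag}(\sigma^2,1)K^{-1}$. This matrix accumulates on a compact set of rank one matrices, so its traceless part $P$ has $\|P\|\asymp1$. By (6),
$$\mathcal N=\kappa P,\qquad\text{where }\kappa=\frac1{\sigma U}.\tag{7}$$
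Thus $\kappa$ is bounded and nonzero. We have $|\sigma|^{-1}\le C|U|\le C|s|e^{|s\delta|}$, and $\|e^{s\mathcal N}\|\to\infty$. Therefore
$$|U|\to\infty,\qquad\operatorname{Re}s=o(|s|),\qquad|s|\,\|\mathcal N\|\to\infty.\tag{8}$$
In particular $|\operatorname{Im}s|\to\infty$. We will show that $|\operatorname{Im}s|$ cannot keep doubling. Write $\operatorname{osc}$ for the diameter of the set of values of a function. Logarithms and arguments are continued along the path.

**Lemma 11.** *There is $\varepsilon>0$ with the following property. Let $I$ be a compact interval sufficiently close to $1$, and let $t'\in I$. Suppose $\|\mathcal N(t)-\mathcal N(t')\|\le\varepsilon\|\mathcal N(t')\|$ on $I$ for every resonant loop. Then $\operatorname{osc}_I\log\kappa\le1$ for every resonant loop.*

*Proof.* Otherwise take counterexamples $I_k\to1$ with $\varepsilon_k\to0$. After passing to a subsequence, each $\mathcal N/\|\mathcal N\|$ converges uniformly on $I_k$ to a constant matrix $\mathcal N_*\ne0$. We may also assume that on each piece the arcs $\{(j_t,f_t):t\in I_k\}$ converge in the Hausdorff sense to a connected set $\Omega$ of limit structures.

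By Proposition 10, the cusp values at a resonant loop are the kernel and the image of a limit of $K'\operatorname{diag}(\sigma^2,1)K^{-1}$. By (7) they are eigenlines of $\mathcal N_*$, of which there are at most two. Lemma 8 shows that $\Omega$ is a point.

After a further subsequence, $P$ therefore converges uniformly on $I_k$ to a nonzero constant. By (7), $\kappa(t)/\kappa(t')\to1$ uniformly, a contradiction. ∎

For large $R$, stop at the first time when $|\operatorname{Im}s_m|=2R$ for some resonant $m$. Go back to the last time when this loop had $|\operatorname{Im}s_m|=R$. The resulting interval $I_R$ tends to $\{1\}$ as $R\to\infty$. Below, constants are independent of $R$.

By (8), on $I_R$ every resonant loop has $|s|\le3R$ and $R\|\mathcal N\|\to\infty$ uniformly. Cut $I_R$ into $o(R)$ intervals of length at most $1/R$. Since $\mathcal N$ is Lipschitz, Lemma 11 applies to each of them. For the chosen loop it gives
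$$\operatorname{osc}\left(\tfrac n2s+\log U\right)\le1.\tag{9}$$

We now approximate by polynomials, in the manner of Yomdin [Y]. On each of these intervals $\Delta=\hat\Delta+O(R^{-3})$, where $\hat\Delta$ is a quadratic Taylor polynomial. Subdivide it into a bounded number of intervals, on each of which one of the following holds:

- **(a)** $|\hat\Delta|\le R^{-2}$;
- **(b)** $|\hat\Delta|\ge R^{-2}$, $\hat\Delta$ stays in one closed quadrant, and $\beta=|\operatorname{Re}\hat\Delta^{-1/2}|$ is monotone.

The number is bounded because these functions are semialgebraic of bounded complexity. There are still $o(R)$ intervals in total.

**Lemma 12.** *On each such interval, $\operatorname{osc}\operatorname{Im}s\le C(1+R\operatorname{osc}\delta)$.*

Summing this over the intervals gives $R\le o(R)+CR\operatorname{Var}_{I_R}\delta=o(R)$. This contradiction proves Theorem 2, so only the lemma remains.

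*Proof of Lemma 12.* In case (a), $|z|\le3+o(1)<\pi$. So $\log U=\log s+\log(\sinh z/z)$ has bounded oscillation, and (9) suffices.

In case (b), $\delta=\hat\Delta^{1/2}(1+O(1/R))$. So $\arg\delta$ and $\arg z$ vary by at most $\pi/4+o(1)$, and
$$\operatorname{osc}\left(\tfrac n2\operatorname{Im}s+\arg\sinh z\right)=O(1).\tag{10}$$
Note that $\sinh z=\delta U\neq0$. While $z$ stays in a half-plane $\pm\operatorname{Re}z\ge0$, the formula $\sinh z=\pm\frac12e^{\pm z}(1-e^{\mp2z})$ gives
$$\operatorname{osc}(\arg\sinh z\mp\operatorname{Im}z)\le\pi.\tag{11}$$

*Step 1: crossings are monotone.* Call a time with $\operatorname{Re}z=0$ a *crossing*. After changing the sign of $\delta$ if necessary, all crossings have $z=iv$ with $v>0$. At a crossing $s=iv/\delta$, and hence
$$|\operatorname{Im}s|=v\beta+O(1),\qquad\beta\sim|\delta|^{-1}\to\infty,\qquad\beta\operatorname{dist}(v,\pi\mathbb Z)\ge\beta|\delta U|\to\infty.$$
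The integer $k=\lfloor v/\pi\rfloor$ is locally constant on the compact set of crossings. So it changes finitely often, each time between two consecutive crossings $t_1<t_2$. Between these, (10) and (11) give
$$\tfrac n2|\operatorname{Im}s_2-\operatorname{Im}s_1|\le|v_2-v_1|+O(1).$$
If $\beta$ is nondecreasing and $k_2>k_1$, then also
$$|\operatorname{Im}s_2|-|\operatorname{Im}s_1|\ge(v_2-v_1)\beta_2-O(1).$$
These inequalities are incompatible, since both $\beta_2$ and $(v_2-v_1)\beta_2$ tend to infinity. If $\beta$ is nonincreasing, reverse time. In either case $k$ is monotone.

*Step 2: the winding of $\sinh z$.* Between two crossings with the same $k$, the path $z$ stays in
$$\{\operatorname{Re}z\ne0\}\cup i(\pi k,\pi(k+1)).$$
This domain is simply connected and contains no zero of $\sinh$, and $\arg\sinh$ is constant on the segment. So the net change of $\arg\sinh z$ between such crossings is zero.

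By (11), a change from $k_1$ to $k_2$ contributes $O(|k_2-k_1|)$. The parts before the first and after the last crossing contribute $O(1+\operatorname{osc}z)$. The same applies on any subinterval. Monotonicity of $k$ and (10) therefore give
$$\operatorname{osc}\operatorname{Im}s\le C(1+\operatorname{osc}z).\tag{12}$$

*Step 3: the oscillation of $z$.* Let $d=\max|\delta|=o(1)$. If $\operatorname{osc}\delta\ge d/2$, then $\operatorname{osc}z\le6Rd\le12R\operatorname{osc}\delta$, and we are done.

Otherwise $|\delta|\ge d/2$ throughout. Since $|\sinh z|=|\delta U|\ge|\delta|$, we have $\log|\sinh z|=|\operatorname{Re}z|+O(\log(1/d))$. The real part of (9), together with (12), gives $\operatorname{osc}s\le C(\log(1/d)+\operatorname{osc}z)$. Hence
$$\operatorname{osc}z\le3R\operatorname{osc}\delta+d\operatorname{osc}s\le3R\operatorname{osc}\delta+o(1)+o(1)\operatorname{osc}z.$$
With (12), this proves the lemma. ∎

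## 5. Constructions

### 5.1 Joining two branch points by a neck

The idea of compensating for a long neck by a large twist comes from the examples in [B, §14]. We use an explicit model of the neck.

Let $\Sigma$ be a closed surface of genus $g-1\ge2$. Let $(\bar f_r,\bar\rho)$, $r\ge0$, be a path of branched projective structures on $\Sigma$, with two simple branch points and fixed irreducible holonomy $\bar\rho$. Follow lifts of the branch points continuously, and let $p_1(r),p_2(r)$ be their developed images. Assume
$$p_i(k)=p_i(0)\quad\text{for all integers }k\ge0.\tag{13}$$

Choose a Möbius map $T$ with $Tp_2(0)=p_1(0)$. Choose continuous $K_r,K_r'\in\mathrm{SL}_2\mathbb C$ such that $K_r(\infty)=p_1(r)$, $K_r'(0)=Tp_2(r)$, and $K_r^{-1}K'_r$ is antidiagonal for integral $r$. The equations
$$\bar f_r=K_r(x^{-2}),\qquad T\bar f_r=K_r'(y^2)$$
define coordinates at the two branch points. Multiplying $K_r,K_r'$ on the right by diagonal matrices, we make the discs $|x|\le2$ and $|y|\le2$ embedded, disjoint and as small as we like. After an isotopy, these coordinate discs do not depend on $r$.

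Let $F$ be $\Sigma$ minus the two open unit discs. Form $S$ by attaching a tube to $F$, with core $m$. The group $\pi_1S$ has generators $a_i,b_i,m,\gamma$, where $\gamma$ crosses the tube. Its one relation equates $\prod[a_i,b_i]$ with a commutator of $m^{\pm1}$ and $\gamma^{\pm1}$. By [G] there is a holomorphic family of representations $\varrho_{\mathcal N}:\pi_1S\to\mathrm{PSL}_2\mathbb C$, for small $\mathcal N\in\mathfrak{sl}_2\mathbb C$, with
$$\varrho_{\mathcal N}(m)=e^{2\pi i\mathcal N},\qquad\varrho_{\mathcal N}(\gamma)=T,\qquad\varrho_0|_{\pi_1F}=\bar\rho.$$
From now on $J=\operatorname{diag}(-1,1)$.

**Lemma 13.** *There is a continuous function $\varepsilon(r)>0$ with the following property. Let $r,s,K,N$ depend continuously on $t$, with $\operatorname{Re}s<0$, and put $K'=Ke^{sN}e^{sJ}$ and $\mathcal N=KNK^{-1}$. Suppose*
$$\|N\|+\|K-K_r\|+\|K'-K'_r\|<\varepsilon(r).\tag{14}$$
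*Then there is a path of unbranched projective structures on $S$ with holonomy $\varrho_{\mathcal N}$, in which the tube is conformally $\{xy=e^s,\ |x|,|y|\le1\}$. The developing map on $F$ depends continuously, in $C^1$, on $(r,K,K',N)$. It equals $\bar f_r$ at $(r,K_r,K_r',0)$.*

*Proof.* On the neck, with $x=e^\zeta$ and $y=e^{s-\zeta}$, define
$$f=e^{\zeta\mathcal N}K(x^{-2})=e^{(\zeta-s)\mathcal N}K'(y^2).\tag{15}$$
This map is equivariant for $e^{2\pi i\mathcal N}$. Put $N'=e^{-sJ}Ne^{sJ}=K'^{-1}\mathcal NK'$. The critical points of $f$ are the zeros of
$$-2+2N_{11}+N_{12}x^2-N'_{21}y^2.$$
By (14), $N$ and $N'$ are small. So there are no critical points with $|x|,|y|\le2$.

On $F$ we use the Ehresmann–Thurston argument. Identify the flat $\mathbb{CP}^1$-bundles of the $\varrho_{\mathcal N}$ over $F$, smoothly in $\mathcal N$. The section given by $\bar f_r$ stays transverse to the flat connection for small $\mathcal N$. On the collars $1\le|x|\le2$ and $1\le|y|\le2$, the two expressions in (15) give sections that are $C^1$-close to it. Interpolate, using a fixed cutoff function and short geodesics in the fibres. The result is transverse and agrees with (15) near $\partial F$.

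Finally, parametrizing the lifted tube by $\zeta=vs+iw$, with $(v,w)\in[0,1]\times\mathbb R$, gives a continuous marking. ∎

### 5.2 Proof of Theorem 3

Take the constant path at a *bubbling* of a Fuchsian structure on $\Sigma$. This is obtained by slitting along a short arc and inserting $\mathbb{CP}^1$ slit along the developed arc. Multiplying $T$ and $K_0'$ on the left by the same matrix, we may assume $K_0^{-1}K_0'=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

Let $u=1-t$ be small, $p$ large, and $\kappa_0\ge0$ small. Let $\psi$ be the local inverse of $\sinh z/z$ with $\psi(0)=\pi i$. Put
$$s=\log u+iu^{-p},\qquad\sigma=e^s,\qquad\kappa=\kappa_0+u,\qquad\nu=\frac1{\kappa\sigma s},\qquad z=\psi(\nu).$$
This makes sense because $|\nu|\le u^{p-2}$. Define
$$N=\kappa\begin{pmatrix}-\sigma\cosh z&1\\-\sigma^2&\sigma\cosh z\end{pmatrix},\qquad K=K_0\begin{pmatrix}1&0\\-\sigma\cosh z&1\end{pmatrix}.$$
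The eigenvalues of $N$ are $\pm\kappa\sigma\sinh z=\pm z/s$. Hence $e^{sN}=(\cosh z)I+N/(\kappa\sigma)$, and multiplication gives
$$e^{sN}e^{sJ}=\begin{pmatrix}0&1\\-1&2\sigma\cosh z\end{pmatrix},\qquad\mathcal N=K_0\begin{pmatrix}0&\kappa\\\mu&0\end{pmatrix}K_0^{-1},\qquad\mu=\frac{z^2}{\kappa s^2}.$$
As $u\to0$ we get $K\to K_0$, $K'\to K_0'$ and $N\to\begin{pmatrix}0&\kappa_0\\0&0\end{pmatrix}$. So Lemma 13 applies.

The structures converge on $F$ and $|e^s|=u\to0$, so $X_t$ is pinched along $m$. The holonomy converges and is irreducible on $F$. By (15), the limit developing map at the first cusp is
$$K_0\left(x^{-2}+\kappa_0\log x\right).$$
Thus $\theta_m=2$. The limit holonomy of $m$ is trivial for $\kappa_0=0$ and parabolic for $\kappa_0>0$.

It remains to check regularity. For $0\le k\le3$,
$$\partial_u^k\frac1{\kappa s^2}=O(u^{2p-1-k}),\qquad\partial_u^k\nu=O(u^{p-2-k(p+1)}).$$
The second bound also holds for $z^2+\pi^2=\psi(\nu)^2+\pi^2$. Consequently $\mu,\mu'\to0$, and
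$$\mu''=O(u^{p-5}),\qquad\mu'''=O(u^{-6}).$$
For $0<h\le u$ this gives $|\mu''(u)-\mu''(u-h)|\le C\min(u^{p-5},u^{-6}h)$. That is at most $Ch^\alpha$ once $(p-5)(1-\alpha)\ge6\alpha$. Hence $\mathcal N$ and $\varrho_{\mathcal N}$ are $C^{2,\alpha}$ up to $u=0$.

Finally, choose $b\in\pi_1F$ such that $\bar\rho(b)$ is hyperbolic and does not fix $K_0(\infty)$. For $\kappa_0=0$, the derivative at $u=0$ of $\operatorname{tr}^2\varrho_{\mathcal N}(mb)-\operatorname{tr}^2\varrho_{\mathcal N}(b)$ is
$$4\pi i\,\operatorname{tr}\bar\rho(b)\cdot\left(K_0^{-1}\bar\rho(b)K_0\right)_{21}\ne0.$$
It remains nonzero for small $\kappa_0$. Rescale the parameter interval linearly to $[0,1]$. ∎

### 5.3 Following a path of branched structures

**Proposition 14.** *Assume (13). For any continuous $\varepsilon(r)>0$ there are data satisfying (14) in which $r$ runs through all of $[0,\infty)$, $\operatorname{Re}s\to-\infty$, and $\mathcal N\to0$.*

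Lemma 13 then gives a divergent path on $S$, with holonomy converging to $\varrho_0$, that follows the branched structures on $F$ as closely as we like.

*Proof.* Take $K=K_r$. On each interval $[k,k+1]$, perturb $K_r^{-1}K_r'$ slightly, fixing its endpoints, to a path $G_r$ with $\operatorname{tr}(G_re^{(k+2)J})\ne\pm2$. This is possible because the excluded set has real codimension two, and the trace is $0$ at the endpoints.

Put $s_k=-(k+2)+2\pi i\,n_k$ for $k\ge-1$, where the increasing positive integers $n_k$ will be chosen below. Stage $k\ge0$ of the path has two parts.

1. With $r=k$ fixed, move $s$ linearly from $s_{k-1}$ to $s_k$.
2. With $s=s_k$ fixed, move $r$ from $k$ to $k+1$.

Throughout, $\operatorname{tr}(G_re^{-sJ})\ne\pm2$. So this trace equals $2\cosh z$ for a continuous function $z$. Define
$$N=\frac{z}{s\sinh z}\left(G_re^{-sJ}-(\cosh z)I\right).$$
Then $e^{sN}e^{sJ}=G_r$, so $K'$ is as close to $K_r'$ as we like.

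In the first part of a stage the trace is $0$ and $z$ is constant. In the second part $e^{-sJ}$ does not depend on $n_k$. Hence $\|sN\|\le C_k$ during stage $k$, with $C_k$ independent of all the $n_j$. Also $|s|\ge2\pi n_{k-1}$ during that stage. If $n_k$ grows fast enough, $N$ and $\mathcal N$ are as small as required. ∎

### 5.4 Proof of Theorem 5

Let $\bar\rho$ be Fuchsian. For each $k\ge1$, graft the Fuchsian structure on $\Sigma$ with weight $2\pi k$ along a simple closed geodesic of length at least $k$. Then bubble along a short arc outside the grafting cylinder. The result has holonomy $\bar\rho$ and two simple branch points. It contains an embedded disc $|w|<k/3$ on which the developing map is a Möbius transformation of $e^w$.

By [CDF], a fixed bubbled structure is joined to each of these by a path with two distinct branch points and holonomy $\bar\rho$. On the parameter interval $[k-1,k]$, follow the $k$-th path and return along it. Then (13) holds. Apply Proposition 14, with small coordinate discs and small $\varepsilon(r)$. The resulting path $C_t$ diverges and has convergent holonomy. For every $k$, some $C_t$ contains an embedded disc $|w|<k/4$ with developing map $e^w$, up to a Möbius map.

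The Fuchsian developing map of $X_t$ is univalent on this disc. By the Kraus–Nehari inequality, its Schwarzian is $O(k^{-2})$ on $|w|<k/8$. On that smaller disc,
$$q_t=\left(-\tfrac12+O(k^{-2})\right)dw^2.$$
So for large $k$, the metric $|q_t|$ contains an embedded Euclidean disc of radius $k/20$. ∎

### 5.5 Proof of Theorem 4(a)

We graft by moving branch points, an idea from [CDF], and arrange that the branch points trace a trivial braid.

Write the prescribed multiplier as $e^{2\pi i\theta}$, with $\operatorname{Im}\theta>0$ and $\operatorname{Re}\theta\ne0$. For $\phi\ge0$ consider on $\mathbb C^*$ the multivalued map
$$h_\phi(w)=w^\theta\,\frac{w-w_+}{w-w_-},\qquad w_\pm=\frac{\theta}{\theta\mp1}\,e^{\pm i\phi}.$$
Here $|w_+|\ne|w_-|$. The critical points are the roots of
$$w^2-2w\cos\phi+\frac{\theta^2}{\theta^2-1}=0.$$
Since $\theta^2\notin\mathbb R$, these roots are distinct and nonzero. They are continuous functions of $\cos\phi\in[-1,1]$.

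Near $\infty$ we have $h_\phi=\xi^\theta$, with $\xi=w(1+O(1/w))$. Near $0$ we have $h_\phi=\frac{\theta+1}{\theta-1}e^{2i\phi}\xi'^{\,\theta}$, with $\xi'=w(1+O(w))$. Both estimates are uniform in $\phi$.

By Riemann–Roch, a closed Riemann surface $Y$ of genus $g-2\ge1$ carries a projective structure with two regular singular points of exponent difference $\theta$. Its holonomy is irreducible by Lemma 7, since $\pm\theta\pm\theta$ is never a positive integer. Let $\xi_1,\xi_2$ be coordinates as in (4). For a large constant $c$, attach the sphere to $Y$ by two necks:
$$\log\xi_1=\log\xi-c,\qquad\log\xi_2+\log\xi'=-c-2i\phi/\theta.$$
On these necks,
$$h_\phi=e^{c\theta}\xi_1^\theta\qquad\text{and}\qquad h_\phi=\tfrac{\theta+1}{\theta-1}\,e^{-c\theta}\xi_2^{-\theta}.$$
These transitions do not depend on $\phi$. We obtain a path of branched structures of genus $g-1$ with constant irreducible holonomy. The branch values are $2\pi$-periodic, so (13) holds with $r=\phi/2\pi$. The core $m_1$ of the second neck has multiplier $e^{2\pi i\theta}$. The modulus of this neck tends to infinity, because $\operatorname{Re}(-2i\phi/\theta)\to-\infty$.

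Replace the second neck by a node and puncture at the branch points. This gives a $2\pi$-periodic family of punctured Riemann surfaces. It is also periodic as a marked family: the branch points move back and forth as functions of $\cos\phi$, and $\xi/w$ is uniformly close to $1$ on the first neck. So the family is bounded in Teichmüller space.

Apply Proposition 14 with $\varepsilon(r)$ so small that the conformal distortion on $F$ tends to zero. The resulting path is pinched along $m\cup m_1$. Its holonomy converges to $\varrho_0$, which has the prescribed value on $m_1$. The unique piece contains $Y$ minus two discs, so $\varrho_0$ is irreducible on it. ∎

### 5.6 Proof of Theorem 4(b)

Consider the hypergeometric projective structure on the thrice-punctured sphere, with all three exponent differences equal to $\theta$, for $\theta$ near $1/3$. On the upper half-plane, near the $j$-th puncture, its developing map is $h=A_j(x_j^\theta)$. The coordinate $x_j$ and the Möbius map $A_j$ depend holomorphically on $\theta$.

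For $\theta=1/3$ the structure is the double of a Euclidean equilateral triangle, and we normalize so that all $A_j$ are affine. Thus the lower left entry of $A_j$ is $O(|\theta-\frac13|)$.

Glue two copies by $\log x_j+\log y_j=s$ for $j=1,2,3$, where $y_j$ is the coordinate $x_j$ on the second copy. Put $\lambda=e^{-\theta s/2}$. Then $(\lambda x_j^\theta)(\lambda y_j^\theta)=1$, so we obtain a projective structure of genus two.

Use $\lambda h$ as the developing map on both copies. Put $\hat A_j(w)=\lambda A_j(w/\lambda)$. Every holonomy element is then a fixed word in the $\hat A_j^{\pm1}$, the map $w\mapsto1/w$, and the maps $w\mapsto e^{\pm2\pi i\theta}w$.

Let $r\to\infty$ with
$$\theta=\tfrac13-ir^{-2},\qquad\theta s=2\log r+ir^3.$$
Then $\operatorname{Re}s=|\theta|^{-2}(\frac23\log r-r)\to-\infty$, so the three loops are pinched. Also $|\lambda|=1/r$, so both off-diagonal entries of $\hat A_j$ are $O(1/r)$, while its diagonal entries converge. Hence the holonomy converges, and each pinched loop has limit multiplier $e^{2\pi i/3}$. ∎
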